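\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dhat}{\hat d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\title[Rigidity of null distance]{Rigidity of null distance and applications to Lorentzian isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in dimension at least three the null distance of a weak temporal function determines that function up to a sign and an additive constant, even if the Lorentzian metric is only continuous. Hence the isometry theorem of Meco, Sakovich and Sormani holds without the hypothesis that time is preserved. We also classify the distance preserving bijections in dimension two. As an application, a spacetime of dimension at least three with regular cosmological time is determined by its metric completion alone. Examples show that the rigidity fails if either inequality in the definition of a weak temporal function is dropped.
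\end{abstract}

\maketitle

\section{Introduction}

A spacetime $(N^{n+1},g)$ is a connected smooth manifold with a time oriented metric of signature $(-,+,\dots,+)$. Unless we say otherwise, $g$ is only assumed to be continuous. Given a time function $\tau$, the \emph{null distance} $\dhat_\tau(p,q)$ of Sormani and Vega \cite{SV} is the infimum of the total variation of $\tau$ along piecewise causal curves from $p$ to $q$. It was introduced in order to compare spacetimes by the methods of metric geometry, so one needs to know how much of $(N,g)$ is retained by $(N,\dhat_\tau)$.

Earlier answers use $\tau$ as additional data. They concern smooth spacetimes with $n\ge2$ and bijections $F:N_1\to N_2$ which preserve distance,
\begin{equation}\label{eq:dist}
\dhat_{\tau_2}(F(p),F(q))=\dhat_{\tau_1}(p,q)\quad\text{for all }p,q\in N_1,
\end{equation}
and which also preserve time, $\tau_2\circ F=\tau_1$. Sakovich and Sormani \cite{SS23} proved that such a map is a Lorentzian isometry if the $\tau_i$ are Lipschitz with unit gradient almost everywhere and the null distances encode causality globally. Burgos, Flores and S\'anchez \cite{BFS} gave a conformal version. Using uniform Temple charts, Meco, Sakovich and Sormani \cite[Theorem 1.3]{MSS} removed the global hypothesis for the \emph{weak temporal} functions of Burtscher and Garc\'ia-Heveling \cite{BGH}. These are the time functions which are locally both Lipschitz and anti-Lipschitz, see \eqref{eq:wt}. All three proofs recover the causal relation from the equation $\dhat_\tau(p,q)=\tau(q)-\tau(p)$, and so need time to be preserved from the start.

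Our main result is that this hypothesis is unnecessary.

\begin{thm}\label{thm:main}
Let $(N_i^{n+1},g_i)$, $i=1,2$, $n\ge2$, be spacetimes with continuous metrics and weak temporal functions $\tau_i$. Let $F:N_1\to N_2$ be a bijection satisfying \eqref{eq:dist}. Then $F$ is locally bi-Lipschitz, and for one choice of sign and a constant $c$,
\begin{gather}
\tau_2\circ F=\pm\tau_1+c,\label{eq:time}\\
F^*\big(|\nabla\tau_2|^2g_2\big)=|\nabla\tau_1|^2g_1\quad\text{almost everywhere}.\label{eq:conf}
\end{gather}
If the metrics are smooth, $F$ is a smooth conformal diffeomorphism. If in addition $|\nabla\tau_i|=1$ almost everywhere, $F$ is a Lorentzian isometry.
\end{thm}

Conversely, a conformal diffeomorphism satisfying \eqref{eq:time} clearly satisfies \eqref{eq:dist}. For smooth metrics the theorem thus identifies all distance preserving bijections.

In the Minkowski plane $\dhat_t=\max(|\Delta t|,|\Delta x|)$, which is preserved by the exchange of $t$ and $x$. This is the only new phenomenon when $n=1$.

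\begin{thm}\label{thm:two}
Make the assumptions of Theorem \ref{thm:main}, but with $n=1$. Then $F$ is locally bi-Lipschitz, and either \eqref{eq:time} and \eqref{eq:conf} hold, or
\begin{equation}\label{eq:swap}
|\nabla\tau_1|^2g_1=-d\tau_1^2+d(\tau_2\circ F)^2=-F^*\big(|\nabla\tau_2|^2g_2\big)\quad\text{almost everywhere}.
\end{equation}
If the metrics are smooth and $|\nabla\tau_i|=1$ almost everywhere, then $F$ is a smooth diffeomorphism. In the first case it is then a Lorentzian isometry. In the second both metrics are flat, and $F(t,x)=(x,t)$ in local Minkowski coordinates with $t=\tau_i$.
\end{thm}

In particular, \cite[Theorem 1.3]{MSS} is also true for $n=1$.

Sakovich and Sormani \cite[Definition 4.1]{SS24} define the \emph{timeless} Gromov--Hausdorff distance between two spacetimes by comparing their metric completions, assumed compact, for the null distances of their cosmological times. They show that it is not definite \cite[Section 5.1]{SS24}. By the next result, for $n\ge2$ it can vanish only for isometric spacetimes, so that the only ambiguity is time reversal.

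\begin{cor}\label{cor:cosmo}
Let $(N_i^{n+1},g_i)$, $n\ge2$, be smooth spacetimes with regular cosmological time functions $\tau_i$. Every isometry between the metric completions of $(N_i,\dhat_{\tau_i})$ maps $N_1$ onto $N_2$ and restricts to a smooth Lorentzian isometry, which may reverse the time orientation.
\end{cor}

One might hope that Theorem \ref{thm:main} holds whenever the null distances are definite, or at least for all locally anti-Lipschitz time functions. Both statements are false.

\begin{thm}\label{thm:sharp}
Let $n\ge2$.
\begin{enumerate}
\item There is a Lipschitz function on $\R^{n+1}$ which is a time function for all the metrics
\[
-dt^2+dx_1^2+\lambda^2(dx_2^2+\dots+dx_n^2),\qquad \lambda\in C^\infty(\R^{n+1},[1,2]),
\]
and whose null distance is definite and independent of $\lambda$.
\item On Minkowski space there are anti-Lipschitz time functions $\tau_1,\tau_2$ and a homeomorphism $F$ which satisfies \eqref{eq:dist}, violates \eqref{eq:time}, and maps some timelike separated pair of points to a spacelike separated pair.
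\end{enumerate}
\end{thm}

We do not claim that the time functions in these examples have unit gradient.

Section \ref{sec:prelim} contains local estimates for the null distance. In Section \ref{sec:rigid} we prove \eqref{eq:time}. The difficulty is that the differential of a Lipschitz function at one point does not control its variation along fine zigzags nearby, so we cannot simply differentiate \eqref{eq:dist}. We show instead that if \eqref{eq:time} fails, the two causal structures have a common null line in some blow-up. An extremal choice of this line forces an open set to lie in a plane. Section \ref{sec:app} completes the proofs of Theorems \ref{thm:main} and \ref{thm:two} and Corollary \ref{cor:cosmo}, and Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}. The appendix, which is independent of the rest, extends the uniform Temple charts of \cite[Theorem 1.1]{MSS} to $C^{1,1}$ metrics, with control of their size and distortion.

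\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Causal and timelike curves are piecewise smooth, and $\le$ and $\ll$ are the corresponding relations. The relation $\ll$ is open, and any two points are joined by a curve made of finitely many future or past timelike pieces. For a pair $(p,q)$ and a map $f$ we write $\Delta f=f(q)-f(p)$.

A \emph{time function} is a continuous function which increases strictly along future causal curves. It is \emph{weak temporal} if every point has a chart $\phi$ and a constant $C$ with
\begin{equation}\label{eq:wt}
C^{-1}|\Delta\phi|\le\Delta\tau\le C|\Delta\phi|\quad\text{for all $p\le q$ near that point}.
\end{equation}
The first inequality is the \emph{anti-Lipschitz} condition. The null length $\hat L$ of a piecewise causal curve is the sum of $|\Delta\tau|$ over its pieces, and $\dhat_\tau$ is the infimum of null lengths. Thus $\dhat_\tau(p,q)\ge|\Delta\tau|$, with equality if $p\le q$.

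We write points of $\R^{n+1}$ as $(t,x)$, with $x=(x_1,y)\in\R\times\R^{n-1}$. We put $e_0=(1,0)$ and let $e_1$ be the first basis vector of $\R^n$. Let $\cC$ be the cone of nonzero future causal vectors of Minkowski space. For a unit vector $e\in\R^n$ set
\[
U_e=\tfrac12(t+e\cdot x),\qquad V_e=\tfrac12(t-e\cdot x),\qquad \rho=\max_eU_e=\tfrac12(t+|x|),
\]
and let $U=U_{e_1}$, $V=V_{e_1}$. The function $\rho$ is sublinear, $\rho(w)\le|w|$, and $\rho(-w)\le0$ exactly when $w\in\overline{\cC}$. Note that $\rho(w)=U(w)$ implies $y(w)=0$.

A chart $\phi$ is \emph{adapted} at $p_0$ if $\phi(p_0)=0$, the metric at $p_0$ is $-dt^2+|dx|^2$, and $\partial_t$ is future directed.

\subsection{Local estimates for null distance}

For smooth metrics, part (1) below is contained in \cite[Theorem 1.7]{BGH}. Part (3) uses the observation, from \cite[Lemma 3.3]{SS23}, that $\dhat_\tau-\Delta\tau$ controls the past directed part of an almost minimizing curve.

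\begin{lem}\label{lem:local}
Let $\tau$ be weak temporal. Then $\dhat=\dhat_\tau$ is a metric inducing the manifold topology. If $\phi$ is adapted at $p_0$, there is $L\ge1$ such that for every $\epsilon>0$, all $p,q$ sufficiently close to $p_0$ satisfy:
\begin{enumerate}
\item $L^{-1}|\Delta\phi|\le\dhat(p,q)\le L|\Delta\phi|$;
\item if $\rho(-\Delta\phi)<-\epsilon|\Delta\phi|$, then $p\ll q$;
\item $\rho(-\Delta\phi)\le L\big(\dhat(p,q)-\Delta\tau\big)+\epsilon\,\dhat(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (2), the coordinate segment from $p$ to $q$ is timelike by the continuity of $g$. By (2), the point with coordinates $\phi(p)+3|\Delta\phi|e_0$ is in the future of both $p$ and $q$, so $\dhat(p,q)\le7C|\Delta\phi|$.

Let $B=\{|\phi|\le R\}$ be a compact coordinate ball on which \eqref{eq:wt} holds. A piecewise causal curve from $p$ to $q$ has $\hat L\ge C^{-1}|\Delta\phi|$ if it stays in $B$. Any such curve from $p$ which leaves $B$ has $\hat L\ge C^{-1}(R-|\phi(p)|)$. This proves (1) and the first assertion.

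Near $p_0$, future causal vectors $w$ satisfy $\rho(-w)\le\epsilon\,t(w)/L$. Almost minimizing curves from $p$ to $q$ stay near $p_0$. By sublinearity and (1), the displacement $w$ of a future piece of such a curve has $\rho(-w)$ at most $\epsilon$ times the null length of the piece. For a past piece the same is true with $L$ in place of $\epsilon$. The past pieces have total null length $(\hat L-\Delta\tau)/2$. Summing and letting $\hat L\to\dhat(p,q)$ gives (3).
\end{proof}

It follows that $\tau$ is locally Lipschitz. Where it is differentiable, \eqref{eq:wt} shows that $d\tau$ is positive on future causal vectors, so $|\nabla\tau|^2:=-g^{-1}(d\tau,d\tau)>0$.

\section{Rigidity of Null Distance}\label{sec:rigid}

In this section $n\ge1$, the $\tau_i$ are weak temporal, and $F$ is a bijection satisfying \eqref{eq:dist}. By Lemma \ref{lem:local}, $F$ is a locally bi-Lipschitz homeomorphism. We use it to regard $N_1$ and $N_2$ as one metric space $(X,d)$, and we distinguish the two causal structures by an index. Put
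\[
u=\tfrac12(\tau_1+\tau_2),\qquad v=\tfrac12(\tau_1-\tau_2).
\]
Then \eqref{eq:time} says that $u$ or $v$ is constant. Since $|\Delta u|+|\Delta v|=\max_i|\Delta\tau_i|\le d(p,q)$,
\begin{equation}\label{eq:mono}
p\le_1q\ \Longrightarrow\ \Delta u\ge0,\ \Delta v\ge0,\qquad\quad p\le_2q\ \Longrightarrow\ \Delta u\ge0,\ \Delta v\le0.
\end{equation}
Reversing the time orientation of $N_2$ and the sign of $\tau_2$ exchanges $u$ and $v$. Once a point $p_0\in X$ is fixed, $\phi_1,\phi_2$ denote adapted charts at $p_0$ for the two structures, and $L$ is a constant as in Lemma \ref{lem:local} for both.

\subsection{Unique continuation}

\begin{lem}\label{lem:uc}
If $p\ll_1q$ and $v(p)=v(q)$, then $v$ is constant on $X$. The same holds for $u$.
\end{lem}

\begin{proof}
It suffices to treat $v$. Let $c=v(p)$ and let $O$ be the interior of $\{v=c\}$. By \eqref{eq:mono}, $O$ contains $I_1^+(p)\cap I_1^-(q)\ne\emptyset$. Suppose $O\ne X$. Following a piecewise $1$-timelike curve until it first leaves $O$, we find $p'\in O$ and $p_0\in\partial O$ which are $1$-timelike related. Reversing both time orientations if necessary, we assume $p'\ll_1p_0$. Then $v=c$ at $p_0$ and on $D=I_1^+(p')\cap I_1^-(p_0)$.

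For small $r>0$ define points $z_r,z_r'$ by
\[
\phi_1(z_r)=-re_0,\qquad\phi_2(z_r')=\phi_2(z_r)+\frac r{4L^2}\,e_0.
\]
Then $|\phi_1(z_r')+re_0|\le r/4$, so both points lie in $D$ by Lemma \ref{lem:local}(2). Hence
\[
d(z_r',p_0)=\tau_1(p_0)-\tau_1(z_r')=\tau_2(p_0)-\tau_2(z_r'),
\]
and Lemma \ref{lem:local}(3) gives $\rho(\phi_2(z_r'))\le o(r)$. Therefore $\rho(\phi_2(z_r))\le-r/(8L^2)+o(r)$, while $|\phi_2(z_r)|\le L^2r$. By Lemma \ref{lem:local}(2), $z_r\ll_2p_0$ for small $r$. On the neighborhood $I_1^+(z_r)\cap I_2^+(z_r)$ of $p_0$, \eqref{eq:mono} gives both $v\ge c$ and $v\le c$. So $p_0\in O$, a contradiction.
\end{proof}

\emph{For the rest of Section \ref{sec:rigid} we assume that neither $u$ nor $v$ is constant.} By Lemma \ref{lem:uc} and \eqref{eq:mono},
\begin{equation}\label{eq:disjoint}
p\ll_1q\quad\Longrightarrow\quad\text{neither $p\le_2q$ nor $q\le_2p$}.
\end{equation}

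\subsection{Blow-ups}

Fix $p_0\in X$. Given $p_j\to p_0$ and positive $r_j\to0$, let $\iota_j(z)=\phi_1^{-1}(\phi_1(p_j)+r_jz)$ and consider
\[
r_j^{-1}d(\iota_j\,\cdot\,,\iota_j\,\cdot\,)\qquad\text{and}\qquad r_j^{-1}\big(f\circ\iota_j-f(p_j)\big),\quad f=\phi_1,\phi_2,\tau_1,\tau_2.
\]
These maps are uniformly Lipschitz, so a subsequence converges locally uniformly on $\R^{n+1}$. We call the limit a \emph{blow-up}, and keep the names $d,\phi_i,\tau_i,u,v$ for the limiting objects.

In a blow-up $\phi_1$ is the identity, $|\Delta\tau_i|\le d$, and Lemma \ref{lem:local}(1) holds globally for both $\phi_i$. The image of $\phi_2$ is closed, and it is open by invariance of domain. So $\phi_2$ is a bi-Lipschitz homeomorphism of $\R^{n+1}$. We let $\le_i$ and $\ll_i$ be the pullbacks by $\phi_i$ of the Minkowski relations. The family of all blow-ups at $p_0$ is invariant under change of origin and under rescaling. By a diagonal argument it is compact for locally uniform convergence.

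\begin{lem}\label{lem:blow}
In every blow-up:
\begin{enumerate}
\item $p\le_iq$ if and only if $d(p,q)=\Delta\tau_i$. In particular \eqref{eq:mono} holds.
\item If $p\ll_1q$, then $\Delta u>0$ and $\Delta v>0$. If $p\ll_2q$, then $\Delta u>0>\Delta v$.
\end{enumerate}
\end{lem}

\begin{proof}
If $p\ll_iq$, then $\iota_jp\ll_i\iota_jq$ for large $j$ by Lemma \ref{lem:local}(2). So $d(p,q)=\Delta\tau_i$, and this extends to $p\le_iq$ by continuity. The converse follows from Lemma \ref{lem:local}(3).

If one of the inequalities in (2) were an equality, we would have $|\Delta\tau_1|=|\Delta\tau_2|=d(p,q)$. By (1), the pair would also be causally related in the other structure. After a small displacement of $q$ it would be timelike related in both. The same would hold for $\iota_jp,\iota_jq$ with $j$ large, contrary to \eqref{eq:disjoint}.
\end{proof}

The next lemma says, in dual form, that every $2$-causal displacement is built from displacements which are causal in both structures.

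\begin{lem}\label{lem:transfer}
Let $\psi:\R^{n+1}\times\R^{n+1}\times\R\to\R$ be sublinear, and write $\psi[p,q]=\psi(\Delta\phi_1,\Delta\phi_2,\Delta u)$. Suppose that in every blow-up $\psi[p,q]\le0$ for those pairs $p\le_2q$ which also satisfy $p\le_1q$ or $q\le_1p$. Then in every blow-up $\psi[p,q]\le0$ for all pairs $p\le_2q$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. We claim that there is $K>0$ such that
\begin{equation}\label{eq:penalty}
\psi[p,q]\le\epsilon\,d(p,q)+K\big(d(p,q)-\Delta\tau_2\big)
\end{equation}
whenever $p,q\in X$ are within distance $1/K$ of $p_0$ and are $1$-causally related, in either order. Otherwise, take pairs $(p_j,q_j)$ violating this with $K=j$, and blow up with $r_j=d(p_j,q_j)>0$. Since $\psi[p_j,q_j]/r_j$ is bounded, we obtain a pair $(0,q)$ in a blow-up with $d(0,q)=|\Delta\tau_1|=\Delta\tau_2=1$ and $\psi[0,q]\ge\epsilon$. By Lemma \ref{lem:blow}(1) this contradicts the hypothesis.

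Now let $p\le_2q$ be points of $X$ close to $p_0$. They are joined by piecewise $1$-causal curves whose $\tau_1$-null lengths $\hat L$ tend to $d(p,q)=\Delta\tau_2$. These curves eventually stay within distance $1/K$ of $p_0$. Summing \eqref{eq:penalty} over their pieces gives
\[
\psi[p,q]\le\epsilon\hat L+K(\hat L-\Delta\tau_2)\longrightarrow\epsilon\,d(p,q).
\]
Hence $\psi[p,q]\le\epsilon\,d(p,q)$ for $p\ll_2q$ in any blow-up, and by continuity for $p\le_2q$. Let $\epsilon\to0$.
\end{proof}

Call a pair $p\ne q$ in a blow-up \emph{common} if $p\le_1q$ and $p\le_2q$. By Lemma \ref{lem:blow}, this is equivalent to $p\le_1q$ and $\Delta v=0$. A common pair has $d(p,q)=\Delta u$, and both $\Delta\phi_1$ and $\Delta\phi_2$ are null.

\subsection{Dimension at least three}

\begin{prop}\label{prop:n1}
If neither $u$ nor $v$ is constant, then $n=1$.
\end{prop}

\begin{proof}
Let $a\in[0,L]$ be the supremum of $\rho(q-p)/d(p,q)$ over all common pairs in all blow-ups at $p_0$, with $a=0$ if there are none. If $p\le_2q$ and $q\le_1p$, then $\rho(q-p)\le0\le\Delta u$. So Lemma \ref{lem:transfer} applies to $\rho(\Delta\phi_1)-a\Delta u$, and in every blow-up
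\begin{equation}\label{eq:key}
p\le_2q\quad\Longrightarrow\quad\rho(q-p)\le a\,\Delta u.
\end{equation}
We have $a>0$, since otherwise $p\ll_2q$ would imply $q\le_1p$ and hence $\Delta u\le0$.

By compactness the supremum is attained, in some blow-up, by a common pair $(0,q)$ with $d(0,q)=1$. Rotating $\phi_1$, we may assume that $q=\gamma(b)$, where $b>0$ and $\gamma(s)=(s,se_1)$. The function $v\circ\gamma$ is nondecreasing and vanishes at $0$ and $b$, so $(\gamma(s),\gamma(s'))$ is common for $0\le s<s'\le b$. By the definition of $a$, the function $au(\gamma(s))-s$ is then nondecreasing on $[0,b]$. It too vanishes at both ends. Moving the origin to $\gamma(b/2)$, magnifying and passing to a limit, we obtain a blow-up in which
\[
v(\gamma(s))=0,\qquad a\,u(\gamma(s))=s\qquad\text{for all }s\in\R.
\]
Any two points of $\phi_2\circ\gamma$ are null separated. A sum of two nonparallel future null vectors is timelike, and $\phi_2$ is bi-Lipschitz, so $\phi_2(\gamma(\R))$ is a complete null line. The timelike future and past of such a line are the two open half-spaces bounded by a null hyperplane. Thus
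\[
\R^{n+1}=\overline{I_2^+(\gamma)}\cup I_2^-(\gamma),
\]
and $v\le0$ on the first of these sets by \eqref{eq:mono}.

Consider $z=(1,-e_1)$. Since $\gamma(-1)\ll_1z$, Lemma \ref{lem:blow}(2) gives $v(z)>0$. Therefore $z\ll_2\gamma(s)$ for some $s$. Also $U(z)=0$, and $u(z)\ge0$ because $0\le_1z$. For every $w$ in the nonempty open set $I_2^+(z)\cap I_2^-(\gamma(s))$, \eqref{eq:key} now gives
\begin{align*}
\rho(w-z)+\rho(\gamma(s)-w)&\le a\big(u(\gamma(s))-u(z)\big)\\
&\le s=U(w-z)+U(\gamma(s)-w).
\end{align*}
As $\rho\ge U$, we get $\rho(w-z)=U(w-z)$, so $y(w)=0$. Thus the plane $\{y=0\}$ has interior points in $\R^{n+1}$, and $n=1$.
\end{proof}

\subsection{Dimension two}

\begin{prop}\label{prop:swap}
If neither $u$ nor $v$ is constant, then \eqref{eq:swap} holds.
\end{prop}

\begin{proof}
We know that $n=1$. Fix $p_0$ and write $\phi_2=(t',x')$. In a small $\phi_1$-ball about $p_0$, the pairs for which $\Delta\phi_1$ is a positive multiple of $e_0$ form a connected set. On this set $\Delta x'\ne0$ by \eqref{eq:disjoint}, so after a reflection of $x'$ we have $\Delta x'>0$ there. Hence $\Delta x'\ge0$ for the pair $(0,e_0)$ in every blow-up. In a blow-up, the pairs $p\le_1q$ with $p\ne q$ form a connected set on which $\Delta x'\ne0$, by Lemma \ref{lem:blow}. So $\Delta x'>0$ on all of them.

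In particular, for every common pair $\Delta\phi_2$ is a positive multiple of $(1,1)$, and therefore
\[
\Delta u\le2L\,U(\Delta\phi_2).
\]
This inequality also holds if $p\le_2q$ and $q\le_1p$, since then $\Delta u=0$. By Lemma \ref{lem:transfer} it holds for all $p\le_2q$. Thus, in every blow-up, $u\circ\phi_2^{-1}$ is constant in the null direction $(1,-1)$.

Taking $p_j=p_0$, we see that $g_2^{-1}(du,du)=0$ wherever $u$ is differentiable on $N_2$. By symmetry $g_i^{-1}(du,du)=g_i^{-1}(dv,dv)=0$ almost everywhere for $i=1,2$. Since $d\tau_1=du+dv$ is timelike, $du$ and $dv$ form a null coframe with $2g_1^{-1}(du,dv)=-|\nabla\tau_1|^2$. Hence
\[
|\nabla\tau_1|^2g_1=-4\,du\,dv=-d\tau_1^2+d\tau_2^2.
\]
Exchanging the indices gives the other equality in \eqref{eq:swap}.
\end{proof}

\section{Applications of Rigidity}\label{sec:app}

\subsection{The isometry theorems}

We use three known facts about smooth spacetimes.
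\begin{itemize}
\item[(i)] A spacetime with a time function is strongly causal, and in particular distinguishing; see \cite{Min19}.
\item[(ii)] If $\tau$ is weak temporal, every point has a neighborhood in which $p\le q$ is equivalent to $\dhat_\tau(p,q)=\Delta\tau$ \cite[Theorem 4.6]{MSS}.
\item[(iii)] A bijection between distinguishing spacetimes of the same dimension $n+1\ge3$ which preserves $\le$ in both directions is a smooth conformal diffeomorphism. This is Levichev's form \cite{Lev} of the theorems of Hawking, King, McCarthy and Malament; see \cite[Section 4.3.4]{Min19}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:n1} gives \eqref{eq:time}. After adding a constant and possibly reversing time on $N_2$, we have $\tau_1=\tau_2$ on $X$.

Almost every $p_0$ is a point of differentiability of $F$ and $\tau_1$. As $F$ is bi-Lipschitz near $p_0$, the maps $F^{-1}$ and $\tau_2$ are then differentiable at $F(p_0)$. If $w$ is future timelike and $q_s=\phi_1^{-1}(sw)$, then $d(p_0,q_s)=\Delta\tau_1=\Delta\tau_2$ for small $s>0$. By Lemma \ref{lem:local}(3), $DF(w)$ is future causal. The same applies to $F^{-1}$. So $DF$ maps one causal cone onto the other, and $F^*g_2=\lambda^2g_1$ at $p_0$ for some $\lambda>0$. From $\tau_1=\tau_2\circ F$ we get $|\nabla\tau_1|=\lambda|\nabla\tau_2|$. This proves \eqref{eq:conf}, by an argument which is also valid for $n=1$.

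Suppose that the metrics are smooth. By (ii), any point has a neighborhood $O_0$ on which $\le_1$ and $\le_2$ agree. By (i), it has open neighborhoods $O_1\subset O_2\subset O_0$ such that $O_i$ is connected and $i$-causally convex. If $p\le_2z\le_2q$ with $p,q\in O_1$, then $z\in O_2$, hence $p\le_1z\le_1q$, hence $z\in O_1$. So $O_1$ is causally convex for both metrics, and its two intrinsic causal relations agree. By (iii), $F$ is a smooth conformal diffeomorphism on $O_1$, and therefore on $N_1$. The last assertion follows from \eqref{eq:conf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The alternative follows from Proposition \ref{prop:swap} and the preceding proof of \eqref{eq:conf}. Assume now that the metrics are smooth and the gradients have unit length. Then $F^*g_2=\sigma g_1$ almost everywhere, with a fixed $\sigma\in\{1,-1\}$.

Choose local null coordinates in which $g_i=-G_i\,dU\,dV$ with $G_i>0$ smooth. At almost every point, $DF$ is either diagonal with determinant of sign $\sigma$, or antidiagonal with determinant of sign $-\sigma$. This sign is the local degree of the homeomorphism $F$, so only one type occurs on a coordinate rectangle. After exchanging the coordinates on $N_2$ if necessary, $F(U,V)=(f(U),h(V))$, where
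\[
f'(U)\,h'(V)\,G_2(f(U),h(V))=\sigma\,G_1(U,V)\quad\text{almost everywhere}.
\]
For almost every fixed $V$ this is an ordinary differential equation for the Lipschitz function $f$, with smooth nonvanishing right side. So $f$, and likewise $h$, is smooth with nonzero derivative.

If $\sigma=-1$, choose the coordinates on $N_1$ so that the two future cones are $\{dU\ge0,\ dV\ge0\}$ and $\{dU\ge0\ge dV\}$. By \eqref{eq:mono}, $u=u(U)$ and $v=v(V)$. By \eqref{eq:swap}, $4u'(U)v'(V)=G_1$ almost everywhere. Hence $u,v$ are smooth local coordinates, and $g_1=-d\tau_1^2+d\tau_2^2=-g_2$.
\end{proof}

\begin{rmrk}
Braun \cite[Theorem 1.4]{Braun} shows that a locally bi-Lipschitz map which is almost everywhere a time orientation preserving isometry between $C^{k,\alpha}$ metrics, with $k\ge0$ and $0<\alpha\le1$, is of class $C^{k+1,\alpha}$. Together with Theorem \ref{thm:main}, this makes $F$ a $C^{k+1,\alpha}$ isometry for such metrics when $|\nabla\tau_i|=1$ almost everywhere.
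\end{rmrk}

\subsection{Cosmological time and metric completions}

The cosmological time of a point is the supremum of the Lorentzian lengths of the future causal curves ending there. It is \emph{regular} if it is finite and tends to $0$ along every past inextendible causal curve. In that case it is weak temporal and has unit gradient almost everywhere; see \cite{AGH} and \cite[Lemma 2.12]{BGH}.

\begin{proof}[Proof of Corollary \ref{cor:cosmo}]
Identify both completions with one space $(Y,d)$. Each $\tau_i$ extends to a nonnegative $1$-Lipschitz function on $Y$. Each $N_i$ is locally compact and dense, hence open, so $\Omega=N_1\cap N_2$ is open and dense.

Let $z\in N_1$ and $B(z,3r)\subset N_1$. Any two points of $\Omega\cap B(z,r)$ are joined in $N_2$ by a curve of null length less than $2r$, and this curve stays in $\Omega$. So each point of the connected set $N_1$ has a neighborhood meeting exactly one component of $\Omega$. It follows that $\Omega$ is connected.

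The null distances of the two spacetimes $(\Omega,g_i)$ agree locally with $d$, since short curves do not leave $\Omega$. Subdividing piecewise causal curves finely, we see that each of them is bounded by the other. By Theorem \ref{thm:main}, the identity of $\Omega$ is a smooth isometry from $g_1$ to $g_2$, and $\tau_2=\pm\tau_1+c$ on $\Omega$, hence on $Y$.

It remains to show that every $z\in N_1$ lies in $N_2$; the other inclusion is symmetric. Since $\tau_2\ge0$ is strictly monotone on a $1$-timelike curve through $z$, we have $\tau_2(z)>0$. By density, there is a $1$-timelike curve from a point of $\Omega$ to $z$ along which $\tau_2$ decreases. If it left $N_2$, its part before the first exit would be a past inextendible timelike curve of $N_2$ on which $\tau_2\ge\tau_2(z)>0$. This contradicts regularity.
\end{proof}

\section{Sharpness of the Weak Temporal Condition}\label{sec:sharp}

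Both examples are obtained from the Baire category theorem, used in the manner familiar from differential inclusions \cite{DM}.

\subsection{Lipschitz time functions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
Let $g_1,g_2$ be the metrics with $\lambda\equiv1$ and $\lambda\equiv2$. Narrowing the cones can only increase the null distance, so it suffices to treat these two.

The sublinear function $\delta=\max\{U,V,\rho/2,0\}$ vanishes on $-\cC$ and equals $\max\{U,V\}$ on $\cC$. Let $\cF$ be the set of functions $f$ on $\R^{n+1}$ with $f(0)=0$ and $f(q)-f(p)\le\delta(q-p)$ for all $p,q$. It is compact for locally uniform convergence. Its members are uniformly Lipschitz and nondecreasing on future $g_1$-causal curves. It contains every $U_e/2$, and so it separates points.

For $(f_i)\in\cF^{\mathbb N}$ put $\tau=\sum_i2^{-i}f_i$, and define $\dhat_1\le\dhat_2$ from $\tau$ and $g_1,g_2$ by the usual formula. The sequences which are dense in $\cF$ form a residual subset of $\cF^{\mathbb N}$. For such a sequence $\tau$ is a time function, and $\dhat_1$ is definite because $\dhat_1(p,q)\ge2^{-i}|\Delta f_i|$.

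Fix $\epsilon>0$ and points $p,q$ such that $w=q-p$ is future $g_1$-timelike. The condition
\begin{equation}\label{eq:open1}
\dhat_2(p,q)<\Delta\tau+\epsilon
\end{equation}
is open in $\cF^{\mathbb N}$. We show that it is dense. By symmetry assume $U(w)\ge V(w)$. The vector $k=(1,-e_1)$ is null for both metrics, with $U(k)=0$ and $V(k)=\delta(k)=1$. Since $g_2=-4\,dU\,dV+4|dy|^2$, we can fix $\mu>0$ such that $w+\mu k$ is $g_2$-timelike. For large $M$ put $p_j=p+jw/M$ and $p_j'=p_j+\mu k/M$. For $f\in\cF$ define, by a formula of McShane type \cite{McS},
\[
\tilde f(z)=\min\Big\{f(z),\ \min_{1\le j\le M}\big(f(p_j)+\delta(z-p_j')\big)\Big\}.
\]
Then $\tilde f-\tilde f(0)\in\cF$ and $f-\mu/M\le\tilde f\le f$. For $l\le j$ we have $f(p_l)\le f(p_j)$, and for $l>j$,
\[
f(p_l)-f(p_j)\le\delta(p_l-p_j)=U(p_l-p_j')\le\delta(p_l-p_j').
\]
So $\tilde f(p_l)=f(p_l)$ for all $l$. Hence $\tilde f(p_j')\le f(p_j)=\tilde f(p_j)\le\tilde f(p_j')$ for $1\le j\le M$.

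Replace every $f_i$ by $\tilde f_i-\tilde f_i(0)$. The new $\tau$ is constant on the past directed sides of the piecewise $g_2$-causal polygon $p_0,p_1',p_1,\dots,p_M',p_M$, whose null length is therefore $\Delta\tau$. This proves density.

Choose a dense sequence $(f_i)$ which satisfies \eqref{eq:open1} for all rational $p,q,\epsilon$ as above. Since $\tau$ is Lipschitz, $\dhat_2$ is continuous, so $\dhat_2(p,q)=\Delta\tau$ whenever $p\le_1q$. The triangle inequality gives $\dhat_2\le\dhat_1$.
\end{proof}

\subsection{An open differential relation}

For the second example we look for time functions of the form
\begin{equation}\label{eq:ansatz}
\tau_1=a_1+b_1+(a_2-b_2)\circ F,\qquad\tau_2=a_2+b_2+(a_1-b_1)\circ F^{-1}.
\end{equation}
We begin with the conditions to be imposed on the differentials of $F,a_i,b_i$.

Write $\xi\succ0$ if the covector $\xi$ is positive on $\cC$, and let $\rho^+=\max\{\rho,0\}$. Let $\cP$ be the open set of pairs of covectors $(\xi,\zeta)$ such that $\xi\succ0$, $\zeta\succ0$, $\xi+\zeta-t\succ0$, and
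\[
W(\xi,\zeta)=\{T:\ \xi(T)>\rho^+(T),\ \zeta(-T)>\rho^+(-T)\}
\]
is nonempty. Then $W(\xi,\zeta)$ is an open convex cone of spacelike vectors. For each $T$, the set $\cP_T=\{(\xi,\zeta)\in\cP:T\in W(\xi,\zeta)\}$ is open and convex.

Let $\cU$ be the set of pairs $A=(A_1,A_2)$ of linear maps
\[
A_i=(\phi_i,\ \xi_i\circ\phi_i,\ \zeta_i\circ\phi_i):\R^{n+1}\to\R^{n+1}\times\R\times\R
\]
such that, for $\{i,j\}=\{1,2\}$,
\[
\det\phi_i>0,\qquad(\xi_i,\zeta_i)\in\cP,\qquad\phi_i\phi_j^{-1}(\cC)\subset W(\xi_i,\zeta_i).
\]
This set is open and symmetric in the indices. It is invariant under composition on the right with $GL^+=GL^+(n+1)$, and under multiplication of $A_1$ and $A_2$ by separate positive constants.

\begin{lem}\label{lem:complete}
Let $\det\phi_i>0$ and $(\xi_i,\zeta_i)\in\cP$. The maps $A_j$ which complete $A_i$ to an element of $\cU$ form a nonempty connected set. Given linearly independent $T^\pm\in W=W(\xi_i,\zeta_i)$, one of these completions satisfies $T^\pm\in\phi_i\phi_j^{-1}(\cC)$.
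\end{lem}

\begin{proof}
The map $M=\phi_i\phi_j^{-1}$ must lie in $\mathcal M=\{M\in GL^+:M\cC\subset W\}$. Right multiplication by $\operatorname{diag}(1,s,\dots,s)$, $0<s\le1$, preserves $\mathcal M$. For small $s$ it carries any given compact subset of the connected open set $\{M\in GL^+:Me_0\in W\}$ into $\mathcal M$. So $\mathcal M$ is nonempty and connected. It contains every $M\in GL^+$ with $M(1,\pm e_1)=T^\pm$ which is small enough in the $y$-directions.

For $M\in\mathcal M$, the cone $Z=M^{-1}\cC$ is disjoint from $\pm\cC$. By separation there are $\xi,\zeta\succ0$ with $\xi>0>\zeta$ on $Z$, and large multiples of them can serve as $(\xi_j,\zeta_j)$. So the completions form an open set with nonempty convex fibers over $\mathcal M$.
\end{proof}

For $A\in\cU$ define
\begin{equation}\label{eq:J}
J(A)=2\inf\big\{\zeta_1(\phi_1w^+)+\xi_1(\phi_1w^-)-\zeta_2(\phi_2w^+)+\xi_2(\phi_2w^-)\big\},
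\end{equation}
the infimum being over all decompositions $e_0=w^+-w^-$ with $\phi_1w^\pm\in\cC$. Each of the four terms is positive. One may require $\phi_1w^\pm$ to be timelike, so $J$ is upper semicontinuous. With $a_i=\xi_i$ and $b_i=\zeta_i$ in \eqref{eq:ansatz}, twice the expression in braces equals
\[
\tau_1(\phi_1w^+)+\tau_1(\phi_1w^-)-\tau_2(\phi_2e_0).
\]
Thus $J$ is the excess of $\tau_1$-null length over the increment of $\tau_2$ in the direction $e_0$.

Let $H$ be the space of smooth maps, with the same target as $A$, compactly supported in $(0,1)\times\R^n$. Define the relaxed excess by
\[
\bar J(A)=\inf\Big\{\int_0^1J\big(A+Dh(se_0)\big)\,ds:\ h\in H,\ A+Dh\in\cU\text{ everywhere}\Big\}.
\]
It is upper semicontinuous and homogeneous of degree one, and $0\le\bar J\le J$. The next lemma combines one-dimensional convex integration \cite{Gro} with a logarithmic cutoff of the kind used in \cite{BH}.

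\begin{lem}\label{lem:relax}
\begin{enumerate}
\item Let $f$ be smooth with $Df\in\cU$ everywhere, and let $\epsilon>0$. There is $h\in H$, supported within distance $\epsilon$ of the segment $[0,1]e_0$, such that $|h|<\epsilon$, $D(f+h)\in\cU$ everywhere, and
\[
\int_0^1J\big(D(f+h)(se_0)\big)\,ds\le\int_0^1\bar J\big(Df(se_0)\big)\,ds+\epsilon.
\]
\item On every convex open subset of $\cU$, $\bar J(A)$ depends only on $Ae_0$ and is a convex function of it.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s\in(0,1)$ be a Lebesgue point of $s\mapsto\bar J(Df(se_0))$, and let $h_s$ realize $\bar J(Df(se_0))$ up to $\epsilon/4$. The map $z\mapsto rh_s((z-se_0)/r)$ is supported in $(s,s+r)\times\R^n$. For all small $r$, adding it to $f$ keeps the differential in $\cU$. By upper semicontinuity, for small $r$ the resulting mean of $J$ over $[s,s+r]e_0$ is at most the mean of $\bar J(Df)$ plus $\epsilon/2$. By Vitali's covering theorem, finitely many disjoint intervals of this kind, as short as we like, cover $[0,1]$ up to a set on which the bounded function $J(Df)$ has integral less than $\epsilon/2$. Let $h$ be the sum of the corresponding maps.

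(2) The claim is local. So consider an open set $\cV\subset\cU$ which is the product of a convex set of values of $Ae_0$ and a convex set of restrictions $A|_{\{0\}\times\R^n}$. Let $A,A',A''\in\cV$ and $\theta\in[0,1]$ satisfy $Ae_0=\theta A'e_0+(1-\theta)A''e_0$. Take $\beta_1,\beta_2\in C_c^\infty((0,1),[0,1])$ with disjoint supports and with integrals in the ratio $\theta:1-\theta$. Put $B=\beta_1(A'-A)+\beta_2(A''-A)$, so that $\int_0^1Be_0=0$.

Let $\chi,\chi_\epsilon:\R^n\to[0,1]$ be compactly supported cutoffs equal to $1$ near $0$, with $\chi_\epsilon$ supported in $\{|x|<\epsilon\}$ and $|x|\,|D\chi_\epsilon|\le\epsilon$. Then
\[
h(s,x)=\chi(\epsilon x)\int_0^sB(\sigma)e_0\,d\sigma+\chi_\epsilon(x)\,B(s)(0,x)
\]
belongs to $H$ and has $Dh(se_0)=B(s)$. Moreover
\[
\partial_sh=\chi(\epsilon x)B(s)e_0+O(\epsilon),\qquad D_xh=\chi_\epsilon(x)B(s)|_{\{0\}\times\R^n}+O(\epsilon),
\]
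so $A+Dh\in\cV$ for small $\epsilon$. Applying (1) to $A+h$ gives $\bar J(A)\le\int_0^1\bar J(A+B(s))\,ds$. Letting $\beta_1,\beta_2$ tend to the indicator functions of $(0,\theta)$ and $(\theta,1)$, we get $\bar J(A)\le\theta\bar J(A')+(1-\theta)\bar J(A'')$. The case $\theta=1$ shows that only $Ae_0$ matters.
\end{proof}

\begin{lem}\label{lem:zero}
If $A\in\cU$ and $\phi_2e_0$ is future null, then $\bar J(A)=0$.
\end{lem}

\begin{proof}
\emph{Step 1: separating the two components.} Each element of $\cU$ has a neighborhood $\cV_1\times\cV_2\subset\cU$ with $\cV_i$ open convex cones. There $\bar J(A)=\kappa(A_1e_0,A_2e_0)$ with $\kappa$ convex. Along a segment from an interior point of its domain, a convex function tends to the value of its lower semicontinuous hull at the endpoint \cite[Theorem 7.5]{Roc}. So the limits
\[
J_1(A)=\lim_{\mu\to0}\bar J(A_1,\mu A_2),\qquad J_2(A)=\lim_{\mu\to0}\bar J(\mu A_1,A_2)
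\]
exist, and locally $J_i$ is a convex function of $A_ie_0$ alone. Convexity and homogeneity give $\bar J\le J_1+J_2$.

By Lemma \ref{lem:complete}, $J_i$ depends only on $A_i$. We fix $\phi_i$ and regard $J_i$ as a function on $\cP$. On each $\cP_T$ it is a convex function of the two numbers $\xi(\phi_ie_0)$ and $\zeta(\phi_ie_0)$. From \eqref{eq:J} and Lemma \ref{lem:complete},
\begin{align}
J_1(\xi,\zeta)&\le2\big(\zeta(z^+)+\xi(z^-)\big)&&\text{if }\phi_1e_0=z^+-z^-,\ z^\pm\in\cC,\label{eq:J1}\\
J_2(\xi,\zeta)&\le2\big(\xi(T^-)-\zeta(T^+)\big)&&\text{if }\phi_2e_0=T^+-T^-,\ T^\pm\in W(\xi,\zeta).\label{eq:J2}
\end{align}
In \eqref{eq:J2} the spacelike vectors $T^\pm$ are independent, since their difference is null.

\emph{Step 2: $J_1=0$.} The vector $z=\phi_1e_0$ lies in $W(\xi_1,\zeta_1)$. Choose the spatial axes so that $x(z)$ is a positive multiple of $e_1$. Then $U(z)=\rho(z)>0$ and $-V(z)=\rho(-z)>0$. Hence $\alpha=\xi_1(z)/U(z)$ and $\beta=\zeta_1(z)/V(z)$ exceed $1$. As $t=U+V$, the segment from $(\xi_1,\zeta_1)$ to $(\alpha U,\beta V)$, without its final point, lies in $\cP_z$. The values at $z$ are constant on this segment, and so is $J_1$. With $z^+=U(z)(1,e_1)$ and $z^-=-V(z)(1,-e_1)$, the bound \eqref{eq:J1} tends to $0$ at the final point.

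\emph{Step 3: $J_2=0$ on special sets.} After scaling and a new choice of axes, $\phi_2e_0=\ell=(1,e_1)$. From now on $(\alpha,\beta)=(\xi(\ell),\zeta(\ell))$, so that $\alpha,\beta>0$ and $\alpha+\beta>1$. Call $S=(0,e)$ \emph{special} if $e$ is a unit vector orthogonal to $e_1$. For any $\alpha,\beta$ as above and large $\Lambda$, the pair
\[
\xi=\alpha U+e\cdot x+\Lambda V,\qquad\zeta=\beta U-e\cdot x+\Lambda V
\]
lies in $\cP_S$. From $\rho(\ell)=1$, $\rho(-\ell)=0$, $\rho(\pm S)=\frac12$ and sublinearity, $W(\xi,\zeta)$ also contains $3\beta S+\ell$ and $3\alpha S-\ell$. Applying \eqref{eq:J2} to
\[
\ell=(3\beta S+\ell)-3\beta S=3\alpha S-(3\alpha S-\ell)
\]
gives $J_2\le10\min\{\alpha,\beta\}$ on $\cP_S$. By convexity along the segments on which $\alpha+\beta$ is constant, $J_2=0$ on $\cP_S$.

\emph{Step 4: $J_2=0$ everywhere.} Fix $(\alpha,\beta)$, and let $\cT$ be the union of the cones $W(\xi,\zeta)$ over the pairs in $\cP$ with these values at $\ell$. Two such pairs whose cones meet have the same value of $J_2$. So $J_2$ induces a locally constant function on the open cone $\cT$, and it suffices to show that every component of $\cT$ contains a special vector. Each component contains some $T$ with $V(T)\ne0$. By the symmetry $(\xi,\zeta,T)\mapsto(\zeta,\xi,-T)$ we may assume $V(T)<0$.

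We claim that $\cT\cap\{V<0\}$ consists of the positive multiples of the vectors
\[
T(s,e)=\ell-s(1,e),\qquad s>0,\quad|e|=1,\quad e\ne e_1,
\]
which satisfy $\rho(T(s,e))<\alpha$. Indeed, if $V(T)<0$, there is a unique $\lambda\in\R$ for which $\lambda\ell-T$ is future null. If also $T\in W(\xi,\zeta)$, then $\lambda\alpha>\xi(T)>\rho^+(T)$, which gives one inclusion. For the other, take $\xi\succ0$ with $\xi(\ell)=\alpha$ close to $\alpha V_e/V_e(\ell)$, so that $\xi(T(s,e))$ is close to $\alpha$. Take $\zeta=\beta U+\Lambda V$ with $\Lambda$ large. Then $\xi+\zeta-t\succ0$, because $\alpha+\beta>1$ and $V$ vanishes in $\cC$ only on the ray through $\ell$. This proves the claim.

The function $2\rho(T(s,e))=1-s+|e_1-se|$ is nonincreasing in $s$, and it decreases as $e$ moves to $e_1$ along a shortest arc. Without leaving $\cT$, we can therefore raise $s$ until $s\ge1$, move $e$ until $|e-e_1|<2\alpha$, lower $s$ to $1$, and then let $e\to e_1$ along the arc. The direction of $T(1,e)=(0,e_1-e)$ converges to a special vector, which lies in $\cT$ by Step 3.
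\end{proof}

\subsection{Anti-Lipschitz time functions}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
Call a tuple $(F,F^{-1},a_1,b_1,a_2,b_2)$ \emph{admissible} if $F$ is a diffeomorphism of $\R^{n+1}$, the functions $a_i,b_i$ are smooth, and
\[
f=(\mathrm{id},\ a_1,\ b_1,\ F,\ a_2\circ F,\ b_2\circ F)
\]
has $Df\in\cU$ everywhere. This notion is symmetric in the indices, and linear admissible tuples exist by Lemma \ref{lem:complete}, since $\cP\ne\emptyset$ by Step 3 above. Let $\mathcal X$ be the closure of the set of admissible tuples under locally uniform convergence. It is completely metrizable, and in each of its elements $F$ is a homeomorphism.

Define $\tau_i$ by \eqref{eq:ansatz}. For an admissible tuple, the functions $a_1+b_1-t$, $a_2\circ F$ and $-b_2\circ F$ increase along future causal curves. So for every element of $\mathcal X$ the function $\tau_1-t$, and likewise $\tau_2-t$, is nondecreasing along these curves. Thus the $\tau_i$ are anti-Lipschitz time functions.

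Fix $\epsilon>0$ and points $p,q$ with $q-p$ future null, and consider the condition
\begin{equation}\label{eq:open2}
\dhat_{\tau_1}(F^{-1}p,F^{-1}q)<\tau_2(q)-\tau_2(p)+\epsilon.
\end{equation}
It is open in $\mathcal X$. Indeed, the null length of a fixed curve depends continuously on $\tau_1$, and a small displacement of an endpoint can be bridged at small cost through a nearby point in the common future.

To prove density, take an admissible tuple. Compose $f$ with an orientation preserving diffeomorphism of its domain, and call its first and fourth components $\phi_1$ and $\phi_2$. We arrange that $\phi_2$ is affine with $\phi_2(0)=p$ and $\phi_2(e_0)=q$. By Lemmas \ref{lem:zero} and \ref{lem:relax}(1), a uniformly small perturbation, supported near $[0,1]e_0$ and vanishing at its endpoints, achieves
\[
\int_0^1J\big(Df(se_0)\big)\,ds<\epsilon.
\]
The perturbed $\phi_i$ are proper local diffeomorphisms of $\R^{n+1}$, hence diffeomorphisms. They define an admissible tuple, with $F=\phi_2\circ\phi_1^{-1}$, as close as we like to the original one.

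The curve $\gamma(s)=\phi_1(se_0)$ joins $F^{-1}p$ to $F^{-1}q$. If $\dot\gamma(s)=z^+-z^-$ with $z^\pm$ future timelike, then for small $r>0$ the point $\gamma(s)+rz^+$ is in the future of both $\gamma(s)$ and $\gamma(s+r)$. So the derivative of the Lipschitz function $s\mapsto\dhat_{\tau_1}(\gamma(0),\gamma(s))$ is almost everywhere at most
\[
\inf\big\{d\tau_1(z^+)+d\tau_1(z^-)\big\}=J\big(Df(se_0)\big)+\frac d{ds}\tau_2(\phi_2(se_0)).
\]
Integration gives \eqref{eq:open2}.

By Baire's theorem, a dense set of elements of $\mathcal X$ satisfies \eqref{eq:open2}, and its counterpart with the indices exchanged, for all $\epsilon>0$ and a countable dense set of null pairs. The null distance of a continuous time function is continuous, and every future causal vector is a sum of two future null vectors. So for these elements $\dhat_{\tau_1}(F^{-1}p,F^{-1}q)\le\Delta\tau_2$ whenever $p\le q$. By the triangle inequality $F^{-1}$ does not increase distances. Neither does $F$, and \eqref{eq:dist} follows.

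Finally, for a linear admissible tuple $F(e_0)-F(0)$ is spacelike, and both functions $\tau_1\pm\tau_2\circ F$ are larger at $e_0$ than at $0$. These conditions are open in $\mathcal X$, so they hold for some element of our dense set.
\end{proof}

\appendix
\section{Uniform Temple charts for $C^{1,1}$ metrics}

Uniform Temple charts can be obtained by treating them as Lipschitz perturbations of the flat chart. The estimate we use for the exponential map is a form of its strong differentiability at the zero section, which is due to Minguzzi \cite{Min15}. Below, $B(r)$ is the Euclidean ball about the origin of $\R^{n+1}$.

\begin{prop}
There is an absolute constant $c>0$ with the following property. Let $g$ be a $C^{1,1}$ metric, and let an adapted chart identify a neighborhood of a point with $B(R)$. Suppose that the Christoffel symbols, viewed as a field of bilinear maps, satisfy $|\Gamma|\le R^{-1}$ and $\operatorname{Lip}\Gamma\le R^{-2}$. Let $0<r\le cR$ and $q\in B(r/6)$. Let $E$ be an orthonormal frame at $q$, viewed as a matrix, with $|E-I|\le c$; the radial parallel transport of the coordinate frame at $0$ is one such frame. Let $E(t)$ be its parallel transport along the geodesic $\eta(t)=\exp_q(tEe_0)$. Then the Temple chart
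\[
\Phi(t,x)=\exp_{\eta(t)}\big(E(t)(|x|,x)\big),\qquad|t|<r,\quad|x|<r,
\]
is $3$-bi-Lipschitz, and its image contains $B(r/6)$.
\end{prop}

\begin{proof}
Rescale so that $R=1$. For small $c$, geodesics with $|\gamma(0)|,|\dot\gamma(0)|\le2r$ exist on $[0,1]$ and have $|\dot\gamma|\le3r$. The difference $D$ of two of them satisfies $|\ddot D|\le9r^2|D|+6r|\dot D|$. By Gr\"onwall's inequality, $(z,w)\mapsto\exp_zw-z-w$ is $O(r)$-Lipschitz for $|z|,|w|\le2r$.

For $|t|\le r$ we also have $\dot\eta=E(t)e_0$, $|\dot E|=O(1)$ and $|E(t)-I|=O(c)$. So $\Phi$ differs from $\Phi_0(t,x)=(t+|x|,x)$ by an $O(c)$-Lipschitz map on the closed cylinder. Since $\Phi_0$ and $\Phi_0^{-1}$ are $2$-Lipschitz, $\Phi$ is $3$-bi-Lipschitz when $c$ is small.

The open cylinder has open image by invariance of domain, and its boundary is mapped to points at distance at least $r/3$ from $q$. So the image contains the ball of radius $r/3$ about $q$, which contains $B(r/6)$.
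\end{proof}

If $g$ is smooth, then off the axis $\Phi$ is smooth and bi-Lipschitz, hence a diffeomorphism onto its image, as in \cite{MSS}.

\end{document}
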